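\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Mb}{\overline{\mathcal{M}}}
\newcommand{\Wb}{\overline{W}}
\newcommand{\Hb}{\overline{H}}
\newcommand{\Nat}{\operatorname{Nat}}
\newcommand{\ev}{\operatorname{ev}}

\begin{document}

\title{Morse-Bott Homology without Transversality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a Morse-Bott chain complex for every Morse-Bott function and every Riemannian metric on a closed manifold, with no transversality or orientability hypothesis. The boundary operator is defined by virtual fundamental chains on fibered products with the unperturbed moduli spaces of piecewise gradient flow lines. The complex is unique up to isomorphism and computes the integral homology of the manifold. Its chains have compact metric spaces as domains, and an example on $S^4$ shows that singular simplices cannot be used instead. The construction extends to arbitrary smooth functions.
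\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}
Let $M$ be a closed smooth manifold. A smooth function $f:M\to\R$ is \textbf{Morse-Bott} if its critical points form finitely many disjoint connected submanifolds $B_1,\dots,B_n$ and its Hessian is non-degenerate on their normal bundles. We number the $B_i$ so that $f(B_1)\le\dots\le f(B_n)$. We write $\lambda_i$ for the index of $B_i$ and $o_i$ for the orientation local system of its negative normal bundle. A Riemannian metric $g$ determines spaces $\Mb_{ij}$ of piecewise gradient flow lines from $B_i$ to $B_j$, with beginning and endpoint maps $\partial_-$ and $\partial_+$.

Banyaga and Hurtubise \cite{BH} built a chain complex from chains in the $B_i$. The boundary of $\sigma:P\to B_i$ is its ordinary boundary together with the maps
\begin{equation}\label{recipe}
P\times_{B_i}\Mb_{ij}\stackrel{\pi_2}{\longrightarrow}\Mb_{ij}\stackrel{\partial_+}{\longrightarrow}B_j\qquad(j<i).
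\end{equation}
Their main theorem identifies the homology of this complex with $H_*(M;\Z)$. It assumes that $M$, the $B_i$ and the negative normal bundles are oriented. It also assumes the \textbf{Morse-Bott-Smale} condition: $W^u(p)$ is transverse to $W^s(B_j)$ for all critical points $p$ and all $j$. For some functions no metric satisfies this condition (see \cite{La} and Example \ref{volcano}). Without it, the spaces in (\ref{recipe}) can have the wrong dimension, and they need not be locally connected.

We show that (\ref{recipe}) defines a boundary operator nevertheless. We use a complex $C_*(B;o)$ of free abelian groups which depends only on $B$ and the local system $o$, and which is chain homotopy equivalent to the singular complex. Its generators are maps $P\to B$ from compact metric spaces equipped with a Steenrod chain and a formal boundary. Call a closed set $K\subseteq M$ \textbf{saturated} if it contains every piecewise flow line that begins in it.

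\begin{theorem}\label{main}
Let $f$ be a Morse-Bott function on a closed manifold $M$, and let $g$ be any Riemannian metric.
\begin{enumerate}
\item The spaces $P\times_{B_i}\Mb_{ij}$ carry a system of virtual fundamental chains (Definition \ref{system}). Their images under (\ref{recipe}) define a boundary operator $\partial_f$ on
$$C_k(f)=\bigoplus_i C_{k-\lambda_i}(B_i;o_i).$$
\item There is a canonical isomorphism $H_*(C_*(f),\partial_f)\cong H_*(M;\Z)$. More generally, for every saturated $K$ the chains lying in $K$ form a subcomplex that computes the Steenrod homology of $K$.
\item Any two such systems give isomorphic chain complexes.
\item On the unbroken flow lines the virtual chain represents the intersection class of $P\times_{B_i}W^u(B_i)$ with $W^s(B_j)$. For a smooth simplex and a transverse intersection this is the fundamental class.
\end{enumerate}
\end{theorem}

The next result shows that the enlarged class of domains is needed in general, though not in the transverse case.

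\begin{theorem}\label{sharp}
If $\Delta\times_{B_i}\Mb_{ij}$ is an absolute neighborhood retract (ANR) for all singular simplices $\Delta\to B_i$ and all $j<i$, then Theorem \ref{main} holds with ordinary singular chains (taking $K=M$ or a sublevel set in part (2)). This includes all Morse-Bott-Smale pairs. On the other hand, there is a Morse-Bott function and a metric on $S^4$ for which no boundary operator on singular chains that is carried by piecewise flow lines has the correct homology.
\end{theorem}

Finally, the Morse-Bott hypothesis enters only in identifying the summands of the complex. Theorem \ref{degenerate} gives the construction for any smooth function and any metric. If there are infinitely many critical values, then they must first be divided into finitely many groups.

The idea of the proof is as follows. The fibered product of $P$ with $W^u(B_i)$ is a bundle of Euclidean spaces over $P$, whatever the metric. Adding piecewise flow lines compactifies it. In Steenrod homology excision holds for all compact pairs, so the Thom isomorphism provides a relative fundamental chain on the compactification. The boundary of this chain lies on the broken flow lines, and the virtual chains are obtained by decomposing it. No gluing theorem is used. The chains are chosen by induction; we do not have a closed formula for them on the broken strata.

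\subsection{Comparison with other approaches}
The closest earlier work is \cite{BH} and its revision by Orita and Yashiro \cite{OY}, who replace the five degeneracy relations of \cite{BH} by a single one. Both keep the orientation and Morse-Bott-Smale hypotheses. Generic metrics can be handled by transverse chains \cite{Fu}, cascades \cite{Fra}, or homological perturbation \cite{Zh}, and Bonciocat \cite{Bo} recovers the stable homotopy type of $M$ from a generic pseudo-gradient. The need for the local systems $o_i$ is well known \cite{Ro,Zh}.

Several papers treat non-generic metrics. For Morse functions, Bao and Zhu \cite{BZ} construct a complex by obstruction bundle gluing when all intersections are clean. Calle and Liu \cite{CL} prove that the flow category of a Morse function recovers $M$ when the moduli spaces are locally contractible, and that it can fail to do so otherwise. Pardon \cite{Pa} constructs virtual chains from implicit atlases, which require thickened moduli spaces and gluing theorems for them.

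It is classical that the sublevel sets of $f$ yield \emph{some} triangular boundary operator computing $H_*(M)$. Refinements of this fact include Franzosa's connection matrices \cite{Fr} and the spectral sequences of Kirwan and Penington \cite{KP}. For analytic $f$ and $g$, Kirwan and Nanda \cite{KN} obtain an explicit finite complex from isolating blocks, avoiding the moduli spaces altogether. The point of Theorem \ref{main} is that the boundary operator is given by chains on the moduli spaces themselves. As far as we know, this has not been done before for an arbitrary smooth metric, even for Morse functions.

We borrow the following ideas. Chains with varying domains and formal boundaries come from \cite{BH}. The inductive choice of compatible chains on moduli spaces and compactified unstable manifolds is due to Barraud and Cornea \cite{BC}; the good representing chain systems of \cite{OY} are a transverse counterpart of our systems. Placing virtual classes in the dual of \v{C}ech cochains follows \cite{Pa}, and parameterizing flow lines by height follows \cite{CJS}. The algebra is the method of acyclic models \cite{EM} combined with the small object argument. As in \cite{CL}, our counterexample comes from altering the metric between two critical levels.

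\subsection{Outline of the paper}
Section \ref{lines} describes the spaces of piecewise flow lines, and Section \ref{chains} introduces the chains. Section \ref{complex} constructs the complex and proves parts (1), (2) and (4) of Theorem \ref{main}. Part (3) is proved in Section \ref{independence}. Section \ref{counter} completes the proof of Theorem \ref{sharp}, and Section \ref{general} treats degenerate functions.

\section{Piecewise gradient flow lines}\label{lines}

Let $f$ be a smooth function on the closed Riemannian manifold $(M,g)$, and let $\varphi_t$ be the flow of $-\nabla f$. The following definition lets us treat degenerate functions at no extra cost. Until Section \ref{general} the reader may take $Y=M$, $q=\mathrm{id}$ and $h=f$.

\begin{definition}
A \textbf{gradient system} consists of a compact metric space $Y$ with a continuous flow, an equivariant continuous map $q:M\to Y$, and a continuous function $h:Y\to\R$ that strictly decreases along non-constant orbits. The set of rest points is required to be a disjoint union of compact sets $B_1,\dots,B_n$ on which $h$ takes constant values $h_1\le\dots\le h_n$. We also require:
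\begin{itemize}
\item[(E)] For each $\epsilon>0$ there is a $\delta>0$ such that any orbit segment along which $h$ drops by less than $\delta$ has diameter less than $\epsilon$.
\end{itemize}
\end{definition}

By (E), every orbit converges to a rest point in both directions. So the unstable sets $W^u(B_i)$ partition $Y$.

\begin{lemma}\label{loj}
If $f$ is Morse-Bott or real analytic, then $Y=M$, $h=f$ and the components of the critical set form a gradient system for every smooth metric.
\end{lemma}

\begin{proof}
There are finitely many components, and $f$ is constant on each. Let $\rho(s)$ be the distance from $s$ to the set of critical values. By compactness, $|\nabla f|\ge C\rho(f)^\alpha$ on $M$ for some $C>0$ and $0<\alpha<1$. Near a critical point this follows from the Morse-Bott Lemma, with $\alpha=1/2$, or from the \L ojasiewicz gradient inequality \cite{Lo}. An orbit segment between the levels $s_0<s_1$ therefore has length at most $C^{-1}\int_{s_0}^{s_1}\rho(s)^{-\alpha}ds$. The integrand is locally integrable, so (E) holds.
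\end{proof}

A \textbf{piecewise flow line} is a continuous map $\gamma:[s_0,s_1]\to Y$ with $h(\gamma(s))=s$, such that any subinterval whose image has no rest point is mapped into a single orbit. We allow $s_0=s_1$. The line \textbf{begins} at $\partial_-\gamma=\gamma(s_1)$ and \textbf{ends} at $\partial_+\gamma=\gamma(s_0)$. We extend $\gamma$ to $\R$ by constants and use the uniform metric.

\begin{lemma}\label{compact}
The space of piecewise flow lines is compact.
\end{lemma}

\begin{proof}
A line contains at most $n$ rest points. With $\epsilon$ and $\delta$ as in (E), it therefore moves by at most $(n+1)\epsilon$ on any interval shorter than $\delta$. By the Arzel\`a-Ascoli Theorem it remains to show that a uniform limit $\gamma$ of lines $\gamma_\nu$ is a line. It is clearly parameterized by $h$ on the limit interval.

Suppose that $y=\gamma(s)$ is not a rest point. For some $\eta>0$ and all $y'$ near $y$, the segment $\varphi_{[-1,1]}(y')$ covers the heights $[s-\eta,s+\eta]$. A line through $y'$ agrees with this segment at every height where both are defined, since the set of heights of agreement is open and closed. Applying this to the $\gamma_\nu$ and passing to the limit, we get $\gamma(s')\in\varphi_{[-1,1]}(y)$ for $s'$ near $s$. So away from rest points $\gamma$ lies locally in one orbit, which suffices.
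\end{proof}

For $j\le i$ let $\Mb_{ij}$ be the space of lines beginning in $B_i$ and ending in $B_j$. Thus $\Mb_{ii}=B_i$. Let $\mathcal{M}_{ij}$ be the open subset of lines that meet no other $B_l$. Let
$$\Wb_i=\{(\gamma,x)\mid x\in M,\ \partial_-\gamma\in B_i,\ \partial_+\gamma=q(x)\},\qquad \ev(\gamma,x)=x,$$
and let $\partial\Wb_i$ be the closed subset where $\gamma$ meets some $B_j$ with $j<i$. By Lemma \ref{compact}, $\Mb_{ij}$ and $\Wb_i$ are compact.

A \textbf{space over} $B$ is a compact metrizable space with a continuous map to $B$. For a space $Q$ over $B_i$ put
$$Q_j=Q\times_{B_i}\Mb_{ij},\qquad \Wb_i(Q)=Q\times_{B_i}\Wb_i,\qquad \partial\Wb_i(Q)=Q\times_{B_i}\partial\Wb_i .$$
We regard $Q_j$ as a space over $B_j$ by means of $\partial_+$. Concatenation gives continuous maps
\begin{equation}\label{concat}
(Q_l)_j\to Q_j,\qquad \Wb_j(Q_j)\to\Wb_i(Q),
\end{equation}
which are associative and natural in $Q$.

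A map of compact pairs $(X,A)\to(X',A')$ is a \textbf{relative homeomorphism} if it carries $X-A$ bijectively onto $X'-A'$. This bijection is proper, and hence a homeomorphism.

\begin{lemma}\label{strata}
\begin{enumerate}
\item The sets $M_l=q^{-1}(\bigcup_{j\le l}W^u(B_j))$ are closed, $M_n=M$, and $\ev:(\Wb_l,\partial\Wb_l)\to(M_l,M_{l-1})$ is a relative homeomorphism.
\item Let $Q$ be a space over $B_i$. For $l<i$ let $Z_l\subseteq\Wb_i(Q)$ be the closed subset where the line meets $B_1\cup\dots\cup B_l$. Then $Z_{i-1}=\partial\Wb_i(Q)$, and concatenation is a relative homeomorphism $(\Wb_l(Q_l),\partial\Wb_l(Q_l))\to(Z_l,Z_{l-1})$.
\end{enumerate}
\end{lemma}

\begin{proof}
A line beginning in $B_i$ meets the sets $B_j$ in strictly decreasing order of $j$. Cut it at the last one that it meets, say $B_l$. The remaining piece ends at some $y\in W^u(B_l)$ and is the closure of the backward orbit of $y$. Each $y\in W^u(B_l)$ is the end of exactly one such piece. This gives both bijections. It also shows that $M_l=\bigcup_{j\le l}\ev(\Wb_j)$, which is compact.
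\end{proof}

For Morse-Bott functions we also use the stable manifold theorem (\cite[Proposition 3.2]{AB}, \cite[Theorem 3.3]{BH}), which needs no transversality. The sets $W^u(B_i)$ and $W^s(B_i)$ are submanifolds meeting transversally along $B_i$. The map $\partial_-:W^u(B_i)\to B_i$ is a locally trivial bundle with fiber $\R^{\lambda_i}$ and orientation system $o_i$. The submanifold $W^s(B_i)$ has codimension $\lambda_i$, and the orientation system of its normal bundle is the pullback of $o_i$.

\section{Topological chains on compact spaces}\label{chains}

\subsection{Steenrod chains}
Let $X$ be compact and metrizable, and let $o$ be a local system on $X$ with stalk $\Z$. We use the same letter for pullbacks of $o$, and we omit it when it is constant. Let $(A^*(X;o),\delta)$ be the Alexander-Spanier cochain complex. For closed $X'\subseteq X$ restriction is surjective, and its kernel $A^*(X,X';o)$ computes $H^*_c(X-X';o)$ \cite{Br,Sp}. Define
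$$F_k(X;o)=\operatorname{Hom}(A^k(X;o),\mathbb{Q})\oplus\operatorname{Hom}(A^{k+1}(X;o),\mathbb{Q}/\Z),$$
with $\partial(\alpha,\beta)=(\alpha\delta,\ \bar\alpha-\beta\delta)$, where $\bar\alpha$ is $\alpha$ modulo $\Z$. This is a covariant functor. We have $F(X';o)\subseteq F(X;o)$, and the quotient $F(X,X';o)$ is obtained in the same way from $A^*(X,X';o)$. Its homology is the Borel-Moore homology $\Hb_*(X-X';o)$, which for $X'=\emptyset$ is the Steenrod homology of $X$. It fits into the natural exact sequence
$$0\to\operatorname{Ext}(H_c^{k+1},\Z)\to\Hb_k\to\operatorname{Hom}(H^k_c,\Z)\to0 .$$
We need the following standard facts \cite{Br,Mi2}.
\begin{itemize}
\item[(F1)] A relative homeomorphism induces a quasi-isomorphism of the complexes $F(X,X';o)$.
\item[(F2)] $\Hb_k=0$ for $k<0$, because $H^0_c$ is free abelian.
\item[(F3)] $\Hb_*(Z)=0$ if the one-point compactification of $Z$ is contractible.
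\item[(F4)] Given $o$ on $B$, acyclic models provides a chain map $\varepsilon:S(Q;o)\to F(Q;o)$ from singular chains, natural for spaces $Q$ over $B$. It is a quasi-isomorphism when $Q$ is an ANR. (This holds for finite complexes, and a compact ANR is dominated by one.)
\end{itemize}

\subsection{Cells}
A \textbf{functor over $B$} is a covariant functor from spaces over $B$ to chain complexes of abelian groups.

\begin{definition}
A functor $C$ over $B$ is \textbf{cellular} if there is a set of \textbf{cells} $c$ with the following property. Each cell has a degree $k\ge0$, a non-empty domain $P_c$ over $B$, and a chain $[c]\in C_k(P_c)$. For each $Q$, the elements $\alpha_*[c]$ form a basis of $C(Q)$, where $c$ ranges over the cells and $\alpha:P_c\to Q$ over the maps over $B$.
\end{definition}

For example, $S(-;o)$ is cellular. Its cells are the singular simplices of $B$, each with one chosen trivialization of $o$. For cellular $C$ and closed $Q'\subseteq Q$ we have $C(Q')\subseteq C(Q)$.

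Let $T$ be a functor over $B$ with $T(\emptyset)=0$ and with no homology in negative degrees. We define a cellular functor $C^T$ and a natural chain map $\varepsilon:C^T\to T$ by induction on the degree, starting from $C^T_k=0$ for $k<0$. A \textbf{$k$-cell} is a triple $c=(P,b,z)$, where
\begin{enumerate}
\item $P$ is a non-empty closed subset of the Hilbert cube with a continuous map to $B$,
\item $b\in C^T_{k-1}(P)$ is a cycle, the formal boundary of $P$, and
\item $z\in T_k(P)$ satisfies $\partial z=\varepsilon(b)$.
\end{enumerate}
Let $C^T_k(Q)$ be freely generated by the symbols $\alpha_*[c]$, for $k$-cells $c$ and maps $\alpha:P\to Q$ over $B$. Put $\partial\alpha_*[c]=\alpha_*b$ and $\varepsilon\alpha_*[c]=\alpha_*z$.

\begin{lemma}\label{resolution}
The map $\varepsilon:C^T(Q)\to T(Q)$ is a quasi-isomorphism for all $Q$.
\end{lemma}

\begin{proof}
We may assume that $Q$ is a non-empty subset of the Hilbert cube. If $z\in T_k(Q)$ is a cycle and $k\ge0$, then the cell $(Q,0,z)$ is a cycle that maps to $z$. If $b$ is a cycle and $\varepsilon(b)=\partial z$, then the cell $(Q,b,z)$ has boundary $b$.
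\end{proof}

For $T=F(-;o)$ we write $C_*(Q;o)$ for $C^T(Q)$. If $B$ is a closed manifold, then $C_*(B;o)$ is a bounded below complex of free abelian groups with homology $H_*(B;o)$. It is therefore chain homotopy equivalent to $S(B;o)$.

\subsection{Natural maps}
Let $C$ and $G$ be functors over $B$, with $C$ cellular. Let $\Nat_r(C,G)$ be the group of natural homomorphisms of degree $r$, and put $du=\partial u-(-1)^ru\partial$. A natural homomorphism is given by an arbitrary choice of the elements $u[c]\in G(P_c)$. Hence $\Nat(C,-)$ takes short exact sequences of functors to short exact sequences of complexes.

\begin{lemma}\label{models}
Let $\omega:G\to G'$ be a natural chain map that is a quasi-isomorphism on the domain of every cell of $C$.
\begin{enumerate}
\item The induced map $\Nat(C,G)\to\Nat(C,G')$ is a quasi-isomorphism.
\item If $\beta\in\Nat(C,G)$ is a cycle and $\omega\beta=dy$, then there is an $a\in\Nat(C,G)$ such that $da=\beta$ and $y-\omega a$ is a boundary.
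\end{enumerate}
\end{lemma}

\begin{proof}
For (1), pass to the mapping cone. We must show that $\Nat(C,G)$ is acyclic if every $G(P_c)$ is. Let $u$ be a cycle of degree $r$. Suppose that $v$ has been defined on the cells of degree less than $k$, with $dv=u$ there. For a $k$-cell $c$, the chain $u[c]+(-1)^{r+1}v\partial[c]$ is a cycle in $G(P_c)$. Let $v[c]$ be a chain that it bounds. This defines $v$ inductively.

For (2), use (1) to find $a_0$ with $da_0=\beta$. Then use (1) again to find a cycle $a_1$ with $\omega a_1$ homologous to the cycle $y-\omega a_0$. Put $a=a_0+a_1$.
\end{proof}

\section{The Morse-Bott chain complex}\label{complex}

\subsection{The chain groups}
Fix a gradient system, and define functors over $B_i$ by
$$U_i(Q)=F(\Wb_i(Q),\partial\Wb_i(Q)).$$

\begin{definition}
\textbf{Chain data} consist of cellular functors $C_i$ over $B_i$ and natural chain maps $\tau_i:C_i\to U_i$. We require that $\tau_j$ be a quasi-isomorphism on $B_j$, and also on $P_j=P\times_{B_i}\Mb_{ij}$ whenever $i>j$ and $P$ is the domain of a cell of $C_i$.
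\end{definition}

Suppose that $f$ is Morse-Bott. Write $G[\lambda]$ for the complex with $G[\lambda]_k=G_{k-\lambda}$ and the same differential. By Lemma \ref{strata}, $\Wb_i-\partial\Wb_i=W^u(B_i)$. So the Thom class of this bundle is represented by a cocycle $\mu_i\in A^{\lambda_i}(\Wb_i,\partial\Wb_i;o_i)$. Pulling back to $\Wb_i(Q)$ and multiplying on the right by $\mu_i$ defines a natural cochain map
$$A^*(Q;o_i)\to A^{*+\lambda_i}(\Wb_i(Q),\partial\Wb_i(Q)).$$
It induces the Thom isomorphism $H^*(Q;o_i)\cong H_c^{*+\lambda_i}(Q\times_{B_i}W^u(B_i))$, which holds over any compact base by the Leray spectral sequence. Its dual is a natural quasi-isomorphism
$$\theta_i:U_i(Q)\to F(Q;o_i)[\lambda_i].$$
Changing $\mu_i$ changes $\theta_i$ by a natural chain homotopy. We consider three kinds of chain data.

\begin{itemize}
\item[(A)] \emph{$f$ is Morse-Bott and $g$ is arbitrary.} Put $C_i=C_*(-;o_i)[\lambda_i]$. By Lemma \ref{models}(1) there is a natural chain map $\tau_i$ with $\theta_i\tau_i$ naturally homotopic to $\varepsilon$. It is unique up to natural homotopy. By Lemma \ref{resolution} it is a quasi-isomorphism on every $Q$.
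\item[(B)] \emph{$f$ is Morse-Bott and all the spaces $\Delta\times_{B_i}\Mb_{ij}$ are ANRs.} Put $C_i=S(-;o_i)[\lambda_i]$ and choose $\tau_i$ in the same way. These are chain data by (F4).
\item[(C)] \emph{The gradient system is arbitrary.} Put $C_i=C^{U_i}$ and $\tau_i=\varepsilon$. These are chain data by (F2) and Lemma \ref{resolution}.
\end{itemize}

\noindent
Note: Case (B) covers Morse-Bott-Smale pairs. For these, $\Mb_{ij}$ is a manifold with corners and $\partial_-$ is a locally trivial bundle \cite[Theorem 4.9]{BH}. So the fiber is an ANR, and $\Delta\times_{B_i}\Mb_{ij}$ is its product with $\Delta$. Case (B) also covers the Morse functions with locally contractible moduli spaces studied in \cite{CL}.

\subsection{Virtual fundamental chains}
Fix chain data. We omit from the notation the maps induced by the concatenations (\ref{concat}).

\begin{definition}\label{system}
A \textbf{system of virtual fundamental chains} consists of homomorphisms
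$$m_{ij}:C_i(Q)\to C_j(Q_j)\quad(j\le i),\qquad w_i:C_i(Q)\to F(\Wb_i(Q))$$
of degrees $-1$ and $0$ respectively. They are natural for spaces $Q$ over $B_i$, the map $m_{ii}$ is the differential of $C_i$, and the following hold.
\begin{itemize}
\item[(V1)] $\sum_{j\le l\le i}m_{lj}m_{il}=0$ for all $j\le i$.
\item[(V2)] $\partial w_i=\sum_{j\le i}w_jm_{ij}$.
\item[(V3)] The chain map $\bar w_i:C_i\to U_i$ induced by $w_i$ is naturally homotopic to $\tau_i$.
\end{itemize}
If $c$ is a cell with domain $P$, then $m_{ij}[c]$ is the \textbf{virtual fundamental chain} of $P\times_{B_i}\Mb_{ij}$.
\end{definition}

Condition (V1) is the expected boundary formula: the boundary of $P\times_{B_i}\Mb_{ij}$ comes from the boundary of $P$ and from breaking at the intermediate $B_l$. Conditions (V2) and (V3) are a normalization. They say that the $m_{ij}[c]$ describe the boundary of a fundamental chain of $\Wb_i(P)$.

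\begin{theorem}\label{existence}
All chain data admit a system of virtual fundamental chains.
\end{theorem}

\begin{proof}
Suppose that $m_{jl}$ and $w_j$ have been constructed for $l\le j<i$. For $Q$ over $B_i$ put
$$N_i(Q)=\bigoplus_{j<i}C_j(Q_j),\qquad D=\sum_{l\le j<i}m_{jl},\qquad w=\sum_{j<i}w_j .$$
By (V1), naturality and the associativity of concatenation, $D^2=0$. Likewise (V2) shows that $w:N_i(Q)\to F(\partial\Wb_i(Q))$ is a natural chain map.

We claim that $w$ is a quasi-isomorphism when $Q$ is the domain of a cell of $C_i$. Filter $N_i(Q)$ by the sums over $j\le l$, and filter the target by the complexes $F(Z_l)$. On the $l$-th quotients $w$ induces
$$C_l(Q_l)\stackrel{\bar w_l}{\longrightarrow}U_l(Q_l)\longrightarrow F(Z_l,Z_{l-1}).$$
The first map is a quasi-isomorphism by (V3) and the definition of chain data. The second is one by Lemma \ref{strata}(2) and (F1). The filtrations are finite, so the claim follows.

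Put $m=\sum_{j<i}m_{ij}\in\Nat_{-1}(C_i,N_i)$ for the maps to be constructed. Conditions (V1) and (V2) for the index $i$ then read
\begin{equation}\label{MC}
dm=0,\qquad dw_i=wm .
\end{equation}
The sequence
\begin{equation}\label{ses}
0\to\Nat(C_i,F(\partial\Wb_i))\to\Nat(C_i,F(\Wb_i))\to\Nat(C_i,U_i)\to0
\end{equation}
is exact. Lift $\tau_i$ to an element $x$ of the middle term. Since $d\tau_i=0$, the cycle $dx$ lies in the left term. By the claim and Lemma \ref{models}(1), there are a cycle $m\in\Nat_{-1}(C_i,N_i)$ and an element $x'$ of the left term with $wm=dx+dx'$. Put $w_i=x+x'$. Then (\ref{MC}) holds and $\bar w_i=\tau_i$.
\end{proof}

\subsection{The boundary operator and its homology}

\begin{definition}
The \textbf{Morse-Bott chain complex} is $C_*(f)=\bigoplus_iC_i(B_i)$. For $x\in C_i(B_i)$ we put
$$\partial_fx=\sum_{j\le i}(\partial_+)_*m_{ij}(x),\qquad \Phi(x)=\ev_*w_i(x)\in F(M).$$
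\end{definition}

By naturality, for a generator $x=\sigma_*[c]$ the $j$-th term of $\partial_fx$ is the image of the virtual fundamental chain under (\ref{recipe}). Naturality and (V1) give $\partial_f^2=0$, and (V2) gives $\partial\Phi=\Phi\partial_f$.

If $K\subseteq Y$ is closed and saturated, then $\partial_+$ maps $(K\cap B_i)_j$ into $K\cap B_j$. Hence $C_*(f;K)=\bigoplus_iC_i(K\cap B_i)$ is a subcomplex. Similarly, $\Phi$ maps it into $F(K')$, where $K'=q^{-1}(K)$.

\begin{theorem}\label{homology}
The map $\Phi:C_*(f)\to F(M)$ is a quasi-isomorphism, and so
$$H_*(C_*(f),\partial_f)\cong H_*(M;\Z).$$
More generally, $\Phi:C_*(f;K)\to F(K')$ is a quasi-isomorphism whenever $K$ is saturated and each $\tau_l$ is a quasi-isomorphism on $K\cap B_l$.
\end{theorem}

The last condition always holds in cases (A) and (C). In case (B) it holds for sublevel sets.

\begin{proof}
Filter the source by the sums over $i\le l$ and the target by the complexes $F(K'\cap M_l)$. On the $l$-th quotients $\Phi$ induces
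$$C_l(K\cap B_l)\stackrel{\bar w_l}{\longrightarrow}U_l(K\cap B_l)\stackrel{\ev_*}{\longrightarrow}F(K'\cap M_l,K'\cap M_{l-1}).$$
The first map is a quasi-isomorphism by (V3). By Lemma \ref{strata}(1), the second induces the map $\Hb_*(V')\to\Hb_*(V)$. Here $V=K'\cap(M_l-M_{l-1})$, and $V'$ is the closed subset of those $x\in V$ for which the backward limit of $q(x)$ lies in $K$. If $K=Y$, then $V'=V$, and the first statement follows using (F4).

In general we must show that $Z=V-V'$ has $\Hb_*(Z)=0$. The set $Z$ is forward invariant. We claim that $\varphi:[0,\infty)\times Z\to Z$ is proper. Let $L\subseteq Z$ be compact. The backward orbit of each point of $L$ leaves the closed set $K'$, and it does not return because $K'$ is forward invariant. By compactness, $\varphi_{-t_0}(L)\cap K'=\emptyset$ for some $t_0$. So the preimage of $L$ is homeomorphic to
$$\{(t,y)\in[0,t_0]\times L\mid\varphi_{-t}(y)\in K'\},$$
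which is compact. Therefore $\varphi$ extends to a contraction of the one-point compactification of $Z$, and (F3) applies.
\end{proof}

Since $C_*(f)$ is free and bounded below, it is chain homotopy equivalent to $S(M)$. So it also computes homology with any coefficient group.

\subsection{The virtual class as an intersection class}
In this subsection we are in case (A) or (B), and $h_j<h_i$. Let $Q$ be a space over $B_i$, let $Q'\subseteq Q$ be closed, and let $x\in C_i(Q)$ be a chain of degree $k$ with $\partial x\in C_i(Q')$. The basic example is a simplex $Q$ with boundary $Q'$. Put
$$Q^\circ=Q-Q',\qquad W^\circ=Q^\circ\times_{B_i}W^u(B_i),\qquad X=Q^\circ\times_{B_i}\mathcal{M}_{ij}.$$
The chain $\varepsilon(x)$ represents a class in $\Hb_{k-\lambda_i}(Q^\circ;o_i)$. Let $[W^\circ]\in\Hb_k(W^\circ)$ correspond to it under the Thom isomorphism. By (V1), $\partial m_{ij}(x)$ lies in the closed set $Q_j-X$. So $\varepsilon m_{ij}(x)$ represents a class
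$$[X]^{vir}\in\Hb_{k-1-\lambda_j}(X;o_j).$$
Let $V$ be a tubular neighborhood of $W^s(B_j)$, and let $\mu^s\in H^{\lambda_j}(V,V-W^s(B_j);o_j)$ be the Thom class. The preimage of $W^s(B_j)$ in $W^\circ$ is $X\times(h_j,h_i)$, where the second coordinate is the height.

\begin{theorem}\label{intersection}
In $\Hb_{k-\lambda_j}(X\times(h_j,h_i);o_j)$ we have
$$[X]^{vir}\times[(h_j,h_i)]=\pm\ev^*\mu^s\cap[W^\circ],$$
with a sign depending only on $k$ and $\lambda_j$.
\end{theorem}

\begin{proof}
Let $O\subseteq\Wb_i(Q)$ be the open set of points that lie over $Q^\circ$ and whose line ends in $V$ and meets no $B_l$ with $l\ne i,j$. Let $O_1$ be its closed subset where the line meets $B_j$, and put $O_0=O-O_1$. Then $O_0$ is open in $W^\circ$, and $O_1$ is an open neighborhood of the zero section $X$ in $X\times_{B_j}W^u(B_j)$.

The maps $\theta_i\bar w_i$ and $\varepsilon$ are naturally homotopic, so they induce the same map for the pair $(Q,Q')$. Hence $w_i(x)$ represents $[W^\circ]$ on $O_0$. The same argument for the pair $(Q_j,Q_j-X)$ shows that $w_jm_{ij}(x)$ represents on $O_1$ the class $\xi$ that corresponds to $[X]^{vir}$ under the Thom isomorphism. All other terms on the right of (V2) lie in the complement of $O$. So the connecting homomorphism $\Hb_k(O_0)\to\Hb_{k-1}(O_1)$ sends $[W^\circ]$ to $\xi$.

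Let $A=O\cap\ev^{-1}(W^s(B_j))$, a closed subset of $O$. Truncating lines at a given height defines a map of compact spaces $Q_j\times[h_j,h_i]\to\Wb_i(Q)$. The preimage of $A$ is $X\times[h_j,h_i)$, and it is mapped bijectively onto $A$. Hence $A\cong X\times[h_j,h_i)$, with $A\cap O_1=X\times\{h_j\}$.

Cap product with $\ev^*\mu^s\in H^{\lambda_j}(O,O-A;o_j)$ maps the long exact sequence of $(O,O_1)$ to that of $(A,A\cap O_1)$, commuting up to sign with the connecting homomorphisms. Since $W^u(B_j)$ meets $W^s(B_j)$ transversally in $B_j$, the class $\ev^*\mu^s$ restricts on $O_1$ to the Thom class of the zero section. So it sends $\xi$ to $\pm[X]^{vir}$. Finally, the connecting homomorphism of $(X\times[h_j,h_i),X\times\{h_j\})$ is, up to sign, inverse to the product with the open interval.
\end{proof}

The right side is the usual intersection class. The excess intersection formula therefore gives the following.

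\begin{corollary}\label{transverse}
Suppose that $Q\to B_i$ is a smooth simplex with boundary $Q'$, and that $x$ represents a fundamental class of $Q^\circ$. If $\ev:W^\circ\to M$ is transverse to $W^s(B_j)$, then $[X]^{vir}$ is, up to sign, the fundamental class of the manifold $X$. If the intersection is clean, then $[X]^{vir}$ is, up to sign, Poincar\'e dual to the Euler class of the cokernel of $TW^\circ\to\ev^*(TM/TW^s(B_j))$.
\end{corollary}

For a Morse-Bott-Smale pair the transversality in the corollary holds for all smooth simplices. So case (B) realizes the boundary operator (\ref{recipe}) of \cite{BH} on ordinary singular chains, without degeneracy relations.

\subsection{Computing Morse-Bott homology}

\begin{example}[Constant and Morse-Smale functions]
If $f$ is constant, then case (B) gives the singular complex of $M$.

Let $(f,g)$ be Morse-Smale. Each $C_i(B_i)$ begins in degree $\lambda_i$, and its homology is $o_i\cong\Z$ in that degree. Let $\pi:C_*(f)\to\bigoplus_io_i$ be the projection to homology in degree $\lambda_i$ on the $i$-th summand, and zero in higher degrees. For $j<i$ we have $m_{ij}=0$ unless $\lambda_j<\lambda_i$. So for homogeneous $x\in C_i(B_i)$, the $j$-th component of $\pi\partial_fx$ vanishes unless $\deg x=\lambda_i=\lambda_j+1$. In that case $\Mb_{ij}$ is a finite set of unbroken lines, and Theorem \ref{intersection} counts them with their intersection signs. Thus $\pi$ is a chain map onto the Morse-Smale-Witten complex, up to a sign in each degree. Filtering by $i$ shows that it is a quasi-isomorphism.
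\end{example}

\begin{example}[A function with no Morse-Bott-Smale metric]\label{volcano}
Let $f$ be a function on $S^2$ with a circle $B$ of local maxima, one isolated maximum, one saddle $s$ and two minima. Both $B$ and $s$ have index $1$. Take any metric, and let $K$ be the union of the piecewise flow lines beginning in $B$. It is saturated and misses the isolated maximum, so $\Hb_2(K)=0$. By Theorem \ref{homology}, the fundamental class of $B$, which has degree $2$, cannot survive in the homology of $C_*(f;K)$. Its boundary must be a non-zero multiple of $s$. So every metric has a flow line from $B$ to $s$, which the Morse-Bott-Smale condition forbids \cite[Lemma 3.6]{BH}.
\end{example}

\begin{example}[Group actions]
Let a compact Lie group $G$ preserve $g$ and a Morse-Bott function $f$. Let $E$ be an $r$-connected closed manifold with a free isometric $G$-action. Then $f$ induces a Morse-Bott function $f_E$ on $(M\times E)/G$, whose flow in the quotient metric is $[x,e]\mapsto[\varphi_t(x),e]$. So the moduli spaces of $f_E$ are obtained from those of $f$ by the Borel construction. By Theorem \ref{homology}, $H_k(C_*(f_E))\cong H^G_k(M;\Z)$ for $k\le r$. Neither $f$ nor $g$ has to be changed; compare \cite{BHN}.
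\end{example}

\section{Independence of the choices}\label{independence}

\begin{theorem}\label{unique}
Let $(m_{ij},w_i)$ and $(m'_{ij},w'_i)$ be two systems for the same chain data. There are natural homomorphisms $\psi_{ij}:C_i(Q)\to C_j(Q_j)$ of degree $0$, with $\psi_{ii}=\mathrm{id}$, and $\kappa_i:C_i(Q)\to F(\Wb_i(Q))$ of degree $1$, such that
$$\sum_l\psi_{lj}m_{il}=\sum_lm'_{lj}\psi_{il},\qquad w_i-\sum_jw'_j\psi_{ij}=\partial\kappa_i+\sum_j\kappa_jm_{ij}.$$
Consequently $\Psi=\sum(\partial_+)_*\psi_{ij}$ is an isomorphism $(C_*(f),\partial_f)\to(C_*(f),\partial_f')$, and $\Phi'\Psi$ is chain homotopic to $\Phi$.
\end{theorem}

\begin{proof}
We use induction on $i$ and the notation of the proof of Theorem \ref{existence}. The maps already constructed assemble into a natural chain map $\Psi_0:N_i\to N'_i$ and a natural homomorphism $\kappa:N_i\to F(\partial\Wb_i)$ with
$$w-w'\Psi_0=\partial\kappa+\kappa D.$$
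Put $\psi=\sum_{j<i}\psi_{ij}\in\Nat_0(C_i,N'_i)$. The equations to be solved are
$$d\psi=\Psi_0m-m',\qquad w_i-w'_i-w'\psi=d\kappa_i+\kappa m .$$
By (V3) and (\ref{ses}), there is a $\kappa'\in\Nat_1(C_i,F(\Wb_i))$ such that
$$y=w_i-w_i'-d\kappa'-\kappa m$$
takes values in $F(\partial\Wb_i)$. By (\ref{MC}),
$$dy=wm-w'm'-(w-w'\Psi_0)m=w'(\Psi_0m-m'),$$
and $\Psi_0m-m'$ is a cycle. Lemma \ref{models}(2), applied to $w'$, gives $\psi$ and $\kappa''$ with $d\psi=\Psi_0m-m'$ and $y-w'\psi=d\kappa''$. Put $\kappa_i=\kappa'+\kappa''$. This completes the induction.

The map $\Psi$ is a chain map by the first equation, and it is triangular with the identity on the diagonal. By the second equation, $\sum\ev_*\kappa_i$ is the required homotopy.
\end{proof}

In cases (A) and (B) the maps $\tau_i$ are determined up to natural homotopy, which does not affect (V3). So the isomorphisms $\Phi_*$ are canonical. For two pairs $(f_1,g_1)$ and $(f_2,g_2)$, the composite $(\Phi_2)_*^{-1}(\Phi_1)_*$ identifies their Morse-Bott homologies, and these identifications are compatible with composition.

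Theorems \ref{existence}, \ref{homology}, \ref{intersection} and \ref{unique} in case (A) prove Theorem \ref{main}. In case (B) they prove the first part of Theorem \ref{sharp}.

\section{Singular simplices do not suffice}\label{counter}

Consider a differential on $\bigoplus_iS(B_i;o_i)[\lambda_i]$ whose diagonal blocks are the singular boundary operators, up to sign. We say that it is \textbf{carried by piecewise flow lines} if, for each simplex $\sigma$, the boundary of $\sigma$ lies in the set of endpoints of piecewise flow lines beginning in the image of $\sigma$. Any differential obtained by applying (\ref{recipe}) to singular chains has this property.

\begin{theorem}
There is a Morse-Bott function and a smooth metric on $S^4$, with orientable critical submanifolds and negative normal bundles, such that every differential carried by piecewise flow lines has $H_1\ne0$.
\end{theorem}

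\begin{proof}
Introduce two cancelling pairs of critical points into the height function and rearrange the levels \cite{Mi1}. This gives a Morse function $u$ on $S^4$ with a minimum and two points of index $1$ in $\{u<0\}$, two points $z_1,z_2$ of index $2$ with $u(z_1)=1$ and $u(z_2)=2$, and a maximum above them. The level $\Sigma=u^{-1}(0)$ is a connected sum of two copies of $S^1\times S^2$, so $H_1(\Sigma)=\Z^2$.

The function $f=u^2$ is Morse-Bott. It has the minimum $\Sigma$, the points $z_1,z_2$ of index $2$, and four further critical points of index at least $3$. On $\{u>0\}$ the flow lines of $f$ are those of $u$, reparameterized.

Choose coordinates $(x,y)\in\mathbb{C}^2$ near $z_1$ with $u=1-|x|^2+|y|^2$, and a metric that is Euclidean in this chart. For small $\eta>0$, the level $L=u^{-1}(1+\eta)$ is a connected $3$-manifold. It contains the embedded circles
$$A=L\cap W^s(z_1)=\{x=0,\ |y|^2=\eta\},\qquad R=L\cap W^u(z_2).$$
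By changing the metric near the level $u=3/2$, we can replace $R$ by any isotopic circle. This is \cite[Lemma 4.7]{Mi1}, together with the fact that a vector field on which $du$ is positive is the gradient of $u$ for a suitable metric.

For small $|t|$, the formulas
$$x(t)=e^{-1/t^2}e^{\sqrt{-1}/t},\qquad x(0)=0,\qquad y(t)=(\eta+|x(t)|^2)^{1/2}e^{\sqrt{-1}\,t}$$
define a smooth embedded arc in $L$ that meets $A$ only at $t=0$. Any two embedded arcs in $L$ are ambient isotopic, so we may assume that $R$ contains this arc. By general position we may also assume that $R$ meets $A$ nowhere else.

Let $\beta\subset\Sigma$ be the circle of endpoints of flow lines from $z_1$. The flow gives a diffeomorphism $L-A\to\Sigma-\beta$. It carries $R-A$ to a closed subset $\Gamma$ of $\Sigma-\beta$ homeomorphic to $\R$. The endpoints in $\Sigma$ of piecewise flow lines from $z_2$ form the set $E=\beta\cup\Gamma$.

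Identify $\Sigma$ with $u^{-1}(1-\eta)$ by the flow. Then $\arg x$ is a continuous circle-valued function near $\beta$. The flow in the chart preserves $\arg x$, so near the two ends of $\Gamma$ this function equals $1/t$. Suppose that a path in $E$ runs from $\Gamma$ to $\beta$. As it approaches its first point on $\beta$, it leaves every compact subset of $\Gamma$, so $t\to0$. Then $1/t$ is continuous and unbounded along the path, and it has no limit modulo $2\pi$. This is a contradiction. Hence the path components of $E$ are $\beta$ and $\Gamma$, and the singular homology $H_1(E)$ is generated by $\beta$.

In degrees $0$, $1$ and $2$ the complex consists of $S_0(\Sigma)$, $S_1(\Sigma)$ and $S_2(\Sigma)\oplus\Z z_1\oplus\Z z_2$. For a differential carried by piecewise flow lines, the boundaries of $z_1$ and $z_2$ are singular $1$-cycles in $E$. So both are homologous to multiples of $\beta$. Therefore $H_1$ of the complex surjects onto $H_1(\Sigma)/\Z[\beta]$, which has rank at least one.
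\end{proof}

Since $H_1(S^4)=0$, this completes the proof of Theorem \ref{sharp}. The boundary of $z_2$ ought to be a cycle that runs along all of $\Gamma$. Such a cycle exists in the Steenrod homology of $E$, but not in its singular homology.

\section{Degenerate functions}\label{general}

If $f$ is real analytic and $g$ is any smooth metric, then Lemma \ref{loj} and case (C) already give a complex of chains on the components of the critical set.

Now let $f$ be any smooth function. Choose regular values $a_0<\dots<a_n$ such that $f(M)\subset(a_0,a_n)$ and each interval $(a_{i-1},a_i)$ contains a critical value. Let $I_i$ be the set of points whose orbit stays in $f^{-1}(a_{i-1},a_i)$. If that interval contains only one critical value, then $I_i$ is the set of critical points with that value. Let $q:M\to Y$ collapse each $I_i$ to a point $B_i$.

\begin{theorem}\label{degenerate}
For every smooth $f$ and every metric, $Y$ is part of a gradient system with rest points $B_1,\dots,B_n$. The chain data (C) satisfy
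$$H_*(C_i(B_i))\cong H_*(\{f\le a_i\},\{f\le a_{i-1}\};\Z).$$
The compact spaces $\Mb_{ij}$ carry a system of virtual fundamental chains for these data. The resulting complex is unique up to isomorphism, and its homology is $H_*(M;\Z)$.
\end{theorem}

\begin{proof}
For $0\le l\le n$ put
$$t_l(x)=\sup\{t\mid f(\varphi_t(x))>a_l\}\in[-\infty,\infty].$$
Since $a_l$ is regular, $\{t_l>t\}=\{f\circ\varphi_t>a_l\}$ and $\{t_l<t\}=\{f\circ\varphi_t<a_l\}$. So $t_l$ is continuous. Also $t_l(\varphi_t(x))=t_l(x)-t$ and $t_0\ge t_1\ge\dots\ge t_n$. The set $I_i$ is given by $t_{i-1}=\infty$ and $t_i=-\infty$, so it is closed. Hence $Y$ is compact and metrizable, and the flow descends to it.

Outside the $I_i$ some $t_l$ is finite. So $h=\sum_l\arctan t_l$ descends to a function on $Y$ that strictly decreases along every orbit other than the points $B_i$. Its values at the $B_i$ increase with $i$.

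To verify (E), take $0<r<\epsilon/(2n+4)$. A connected set of diameter at least $\epsilon$ cannot be covered by $n+2$ open balls of radius $r$. So an orbit segment of diameter at least $\epsilon$ contains a point $y$ at distance at least $r$ from its two ends and from every $B_i$. Choose $t^*>0$ so that the flow moves every point of $Y$ by less than $r$ in any time $t\le t^*$. Then the segment contains $\varphi_{[0,t^*]}(y)$. The function $h-h\circ\varphi_{t^*}$ has a positive lower bound $\delta$ on the compact set of points at distance at least $r$ from the $B_i$. This proves (E).

We have $M_l=\{t_l=-\infty\}$. The flow identifies $\{f\le a_l\}-M_l$ with $f^{-1}(a_l)\times[0,\infty)$, which has trivial Borel-Moore homology by (F3). So the inclusion $M_l\subseteq\{f\le a_l\}$ induces an isomorphism in Steenrod homology. By Lemmas \ref{resolution} and \ref{strata}(1), $C_i(B_i)$ is quasi-isomorphic to $F(M_i,M_{i-1})$. Together with (F4) this gives the displayed formula. The remaining assertions are Theorems \ref{existence}, \ref{homology} and \ref{unique}.
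\end{proof}

\end{document}
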